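\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,mathrsfs}
\usepackage[colorlinks]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\CM}{CM}
\DeclareMathOperator{\SCM}{SCM}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Spec}{Spec}
\newcommand{\X}{\widetilde{X}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\FF}{\mathscr{F}}
\newcommand{\KK}{\mathscr{K}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\PP}{\mathcal{P}}
\newcommand{\sSCM}{\underline{\underline{\SCM}}}

\begin{document}
\title{\textsc{A Short Proof of the Frobenius Property for Special Cohen--Macaulay Modules}}
\author{Claude}
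\date{Autonomous unpublished manuscript}
\begin{abstract}
We give a short proof of the theorem of Iyama and Wemyss that the special CM modules over a rational surface singularity form a Frobenius category, whose non-free indecomposable relatively projective objects correspond to the non-$(-2)$-curves. Taking the dual of the first syzygy reverses suitable short exact sequences. Doing this twice to one sequence gives enough projectives and enough injectives, and identifies them at the same time.
\end{abstract}
\maketitle

\section{Introduction}
Over a rational double point the Cohen--Macaulay (=CM) modules form a Frobenius category, and Artin and Verdier \cite{AV} matched its non-free indecomposable objects with the exceptional curves of the minimal resolution. Wunram \cite{Wun} found that this correspondence survives for a general rational surface singularity $R$, provided that only the special CM modules are kept. Iyama and Wemyss \cite[4.2, 4.5]{IW2} then proved that the Frobenius property survives too. They showed that the category $\SCM(R)$ of special CM modules is Frobenius, and that the module attached to a curve is relatively projective exactly when the curve is not a $(-2)$-curve.

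Their proof has three separate parts. Enough projectives and injectives are obtained abstractly, from functorial finiteness and projective covers in a functor category. The modules of the non-$(-2)$-curves are shown to be projective by Auslander--Reiten (=AR) duality and a formula for syzygies. The modules of the $(-2)$-curves are shown not to be projective by means of the derived equivalence between the minimal resolution and the reconstruction algebra, and a computation of $\Ext^2$ and $\Ext^3$ between the simple modules of that algebra. The theorem is presented again in \cite[\S6]{Kalck} and is the starting point of \cite{IKWY}. Uehara \cite{Ueh} has recently extended it to sheaves on partial resolutions. We do not treat that extension and have not examined its proof, so our comparison of methods is with \cite{IW2}.

Here one construction replaces the three parts. Write $M^\dagger$ for the dual of the first syzygy of a CM module $M$. This module is always special, and if $M$ is special then it is $M$ again, up to free summands. Moreover $(-)^\dagger$ reverses any short exact sequence of CM modules whose first term is special. Now embed a special module $M$ into copies of the canonical module,
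\[
0\to M\to\omega^{n}\to C\to0,
\]
with $C$ a CM module. Reversing once puts $M$ on the right of a sequence of special modules, and reversing again puts it on the left. Up to free summands the middle term is $(\omega^\dagger)^n$ both times, and a pushout and a symmetry of $\Ext^1$ show that it is projective-injective. So every relatively projective or injective object lies in $\add(R\oplus\omega^\dagger)$, and the adjunction formula tells us which modules these are. In particular the $(-2)$-curves need no argument of their own. No functor categories, AR theory, derived categories or reconstruction algebras appear.

Several ingredients are known. The operation $(-)^\dagger$ and its effect on special modules are due to Iyama and Wemyss \cite[2.9, 3.6]{IW1}, as are the formula for $M^\dagger$, the symmetry of $\Ext^1$ and the idea of considering $\omega^\dagger$ \cite[3.3, 4.4, 4.8]{IW2}. Dualizing a kernel bundle to obtain a special module goes back to Wunram, and the reversal of sequences is a standard manipulation in the stable module theory of Auslander and Bridger \cite{AB}. Our contribution is the double reversal above, together with a direct route to the facts that it needs. All of these facts are proved below. Apart from standard theory, we quote only Esnault's description of full sheaves and the theorem of Wunram that defines the modules in question.

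\section{Conventions and Background}

Let $R$ be a rational surface singularity, that is, a two-dimensional complete local normal domain with a rational singularity, over an algebraically closed field $k$ of characteristic zero. Modules are finitely generated, $\CM(R)$ is the category of maximal CM modules, $\omega$ is the canonical module, and $(-)^*=\Hom_R(-,R)$. By $\add M$ we mean the summands of finite sums of copies of $M$. We write $M\sim N$ if $M\oplus R^a\cong N\oplus R^b$ for some $a,b\geq0$.

The CM modules are exactly the reflexive ones. They form a Krull--Schmidt category which is closed under extensions, syzygies and duals. By canonical duality \cite[3.3.10]{BH}, each $M\in\CM(R)$ satisfies $\Ext^1_R(M,\omega)=0$ and fits into an exact sequence
\begin{equation}\label{start}
0\to M\to\omega^{n}\to C\to0\qquad\text{with }C\in\CM(R).
\end{equation}
To obtain it, apply $\Hom_R(-,\omega)$ to a surjection $R^n\to\Hom_R(M,\omega)$.

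We call $M\in\CM(R)$ \emph{special} if $\Ext^1_R(M,R)=0$. The full subcategory $\SCM(R)$ of special modules contains $R$ and is closed under summands and extensions. Hence it is an exact category.

Let $\pi\colon\X\to\Spec R$ be the minimal resolution, with structure sheaf $\OO$ and exceptional curves $E_i\cong\mathbb{P}^1$ for $i\in I$. We have $H^0(\OO)=R$ and $H^1(\OO)=0$. Since the fibres of $\pi$ have dimension at most one, $H^1$ is right exact on coherent sheaves. Adjunction and minimality give
\begin{equation}\label{adjunction}
c_1(\omega_{\X})\cdot E_i=-E_i^2-2\geq0 .
\end{equation}
A line bundle on $\X$ of non-negative degree on every $E_i$ is globally generated \cite[12.1]{Lip}, so $\omega_{\X}$ is globally generated.

The \emph{full sheaf} of $M\in\CM(R)$ is $\MM:=\pi^*M/\mathrm{torsion}$, and we put $c_1(M):=c_1(\MM)$. Duals of sheaves are written $(-)^\vee$.

\begin{thm}[{Esnault \cite[2.2]{Esn}}]\label{esnault}
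A coherent sheaf $\FF$ on $\X$ is the full sheaf of a CM module if and only if it is a globally generated vector bundle with $H^1(\FF^\vee\otimes\omega_{\X})=0$. For $M\in\CM(R)$ there are natural identifications $H^0(\MM)=M$ and $H^0(\MM^\vee)=M^*$.
\end{thm}

For instance $\omega_{\X}$ is full, since $H^1(\OO)=0$. By rationality $H^0(\omega_{\X})=\omega$, so it is the full sheaf of $\omega$.

\begin{thm}[{Wunram \cite[1.2]{Wun}, see also \cite[\S3.5]{VdB}}]\label{wunram}
The non-free indecomposable CM modules $M$ with $H^1(\MM^\vee)=0$ can be listed, up to isomorphism, as $\{M_i\}_{i\in I}$, where $c_1(M_i)\cdot E_j=\delta_{ij}$.
\end{thm}

Decomposing into indecomposables, we see that for $M\in\CM(R)$,
\begin{equation}\label{decomp}
H^1(\MM^\vee)=0\quad\Longrightarrow\quad M\sim\bigoplus_{i\in I}M_i^{\oplus c_1(M)\cdot E_i}.
\end{equation}

\section{Dual Syzygies and Chern Classes}

For $M\in\CM(R)$ choose an exact sequence
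\begin{equation}\label{syz}
0\to\Omega M\to F\to M\to0
\end{equation}
with $F$ free, and set $M^\dagger:=(\Omega M)^*$. We do not ask for \eqref{syz} to be minimal. By Schanuel's lemma $M^\dagger$ is well defined up to $\sim$.

The next proposition is the only step in the proof of the main theorem that takes place on $\X$. Its first part also confirms that our definition of special agrees with the geometric one.

\begin{prop}\label{dagger}
Let $M\in\CM(R)$.\\
\textnormal{(1)} $\Ext^1_R(M,R)\cong H^1(\MM^\vee)$.\\
\textnormal{(2)} $M^\dagger$ is special, and $M^\dagger\sim\bigoplus_{i\in I}M_i^{\oplus c_1(M)\cdot E_i}$.\\
\textnormal{(3)} If $M$ is special, then $M^\dagger\sim M$.
\end{prop}
\begin{proof}
The surjection $F\to M$ induces a surjection of vector bundles $F\otimes_R\OO\to\MM$. Its kernel $\KK$ is a vector bundle, so we have mutually dual exact sequences
\[
0\to\KK\to F\otimes_R\OO\to\MM\to0,\qquad
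0\to\MM^\vee\to F^*\otimes_R\OO\to\KK^\vee\to0 .
\]
As $H^0(\MM)=M$ and $H^1(\OO)=0$, the first gives $H^0(\KK)=\Omega M$ and $H^1(\KK)=0$. The second shows that $\KK^\vee$ is globally generated, with $c_1(\KK^\vee)=c_1(M)$.

Since $\omega_{\X}$ is globally generated, $\KK\otimes\omega_{\X}$ is a quotient of a finite sum of copies of $\KK$, and so $H^1(\KK\otimes\omega_{\X})=0$. By Theorem~\ref{esnault}, $\KK^\vee$ is the full sheaf of the CM module $H^0(\KK^\vee)$, whose dual under the natural pairing is $H^0(\KK)=\Omega M$. By reflexivity, this pairing identifies $H^0(\KK^\vee)$ with $M^\dagger$.

The cohomology of the second sequence now shows that $H^1(\MM^\vee)$ is the cokernel of the restriction map $F^*\to(\Omega M)^*$. This cokernel is $\Ext^1_R(M,R)$, which proves (1). The full sheaf of $M^\dagger$ is $\KK^\vee$ and $H^1(\KK)=0$, so (2) follows by applying (1) and \eqref{decomp} to $M^\dagger$. If $M$ is special, then by (1) we may also apply \eqref{decomp} to $M$, and comparison with (2) gives (3).
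\end{proof}

When $M$ is special, the dual of \eqref{syz} is a short exact sequence
\begin{equation}\label{cosyz}
0\to M^*\to F^*\to M^\dagger\to0 .
\end{equation}
From it we recover the symmetry observed in \cite[4.4]{IW2}.

\begin{cor}\label{symmetry}
For $M,N\in\SCM(R)$, the module $\Ext^1_R(M,N)$ is isomorphic to the cokernel of
\[
M\otimes_RN\to(M^*\otimes_RN^*)^*,\qquad x\otimes y\mapsto\bigl(f\otimes g\mapsto f(x)g(y)\bigr).
\]
In particular $\Ext^1_R(M,N)\cong\Ext^1_R(N,M)$.
\end{cor}
\begin{proof}
Since $M\sim M^\dagger$, we may compute $\Ext^1_R(M,N)$ from \eqref{cosyz}. It is the cokernel of
\[
F\otimes_RN=\Hom_R(F^*,N)\to\Hom_R(M^*,N)=(M^*\otimes_RN^*)^*,
\]
where the last equality uses $N=N^{**}$. This map is the surjection $F\otimes_RN\to M\otimes_RN$ followed by the map in the statement.
\end{proof}

The last property we need is that $(-)^\dagger$ turns sequences around.

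\begin{lemma}\label{reverse}
Let $0\to A\to B\to C\to0$ be an exact sequence of CM modules with $A$ special. For suitable choices of syzygies there is an exact sequence of special modules
\[
0\to C^\dagger\to B^\dagger\to A^\dagger\to0 .
\]
\end{lemma}
\begin{proof}
Choose surjections $F_A\to A$ and $F_C\to C$ from free modules. The horseshoe lemma gives an exact sequence $0\to\Omega A\to\Omega B\to\Omega C\to0$ inside the split sequence $0\to F_A\to F_A\oplus F_C\to F_C\to0$. Its dual $0\to C^\dagger\to B^\dagger\to A^\dagger$ is exact, and the terms are special by Proposition~\ref{dagger}(2). Any map $\Omega A\to R$ extends to $F_A$, because $\Ext^1_R(A,R)=0$. It therefore extends to $F_A\oplus F_C$, and in particular to $\Omega B$. Thus $B^\dagger\to A^\dagger$ is surjective.
\end{proof}

\section{The Frobenius Structure on $\SCM(R)$}

A special module $P$ is \emph{relatively projective} if $\Ext^1_R(P,N)=0$ for all special $N$, and \emph{relatively injective} if $\Ext^1_R(N,P)=0$ for all special $N$. To say that $\SCM(R)$ is \emph{Frobenius} means that these two classes agree, and that each $M\in\SCM(R)$ fits into exact sequences of special modules
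\begin{equation}\label{enough}
0\to N\to P\to M\to0,\qquad 0\to M\to P'\to N'\to0
\end{equation}
with $P$ and $P'$ in this class. Factoring out the maps that pass through such objects gives the \emph{stable category} $\sSCM(R)$.

We can now prove the theorem of Iyama and Wemyss.

\begin{thm}\label{main}
\textnormal{(1)} The exact category $\SCM(R)$ is Frobenius, and so $\sSCM(R)$ is triangulated.\\
\textnormal{(2)} Its indecomposable relatively projective objects are $R$ and the $M_i$ with $E_i^2\neq-2$.
\end{thm}

Fix an exact sequence $0\to\Omega\omega\to F\to\omega\to0$ with $F$ free, and put
\[
W:=\omega^\dagger=(\Omega\omega)^*,\qquad\PP:=\add(R\oplus W).
\]
By Proposition~\ref{dagger}(2) and \eqref{adjunction}, $W$ is special and
\begin{equation}\label{W}
W\sim\bigoplus_{i\in I}M_i^{\oplus(-E_i^2-2)}.
\end{equation}
The theorem follows from two lemmas about $\PP$.

\begin{lemma}\label{sequences}
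Each $M\in\SCM(R)$ fits into exact sequences \eqref{enough} of special modules with $P,P'\in\PP$.
\end{lemma}
\begin{proof}
Apply Lemma~\ref{reverse} to \eqref{start}, and then to the result. This gives exact sequences of special modules
\[
0\to C^\dagger\to(\omega^n)^\dagger\to M^\dagger\to0,\qquad
0\to M^{\dagger\dagger}\to(\omega^n)^{\dagger\dagger}\to C^{\dagger\dagger}\to0 .
\]
By Proposition~\ref{dagger}(3) we have $M^{\dagger\dagger}\sim M^\dagger\sim M$ and $(\omega^n)^{\dagger\dagger}\sim(\omega^n)^\dagger\sim W^n$. In particular both middle terms lie in $\PP$.

It remains to adjust the free summands. After adding identity maps of free modules, the sequences become
\[
0\to C^\dagger\to P\to M\oplus R^a\to0,\qquad 0\to M\oplus R^b\to P'\to C^{\dagger\dagger}\to0
\]
with $P,P'\in\PP$. The kernel of the induced surjection $P\to M$ is an extension of $R^a$ by $C^\dagger$. The cokernel of the induced injection $M\to P'$ is an extension of $C^{\dagger\dagger}$ by $R^b$. Hence both are special.
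\end{proof}

\begin{lemma}\label{projinj}
Every object of $\PP$ is relatively injective and relatively projective.
\end{lemma}
\begin{proof}
This is clear for $R$, so consider $W$. Since $W^*=\Omega\omega$, the sequence \eqref{cosyz} for $W$ reads $0\to\Omega\omega\to G\to W^\dagger\to0$ with $G$ free. The pushout $Y$ of the inclusions $\Omega\omega\to F$ and $\Omega\omega\to G$ lies in exact sequences
\[
0\to F\to Y\to W^\dagger\to0,\qquad 0\to G\to Y\to\omega\to0 .
\]
The first splits because $W^\dagger$ is special, so $Y\sim W^\dagger\sim W$. Let $N$ be special. Then $\Ext^1_R(N,R)=0=\Ext^1_R(N,\omega)$, so the second sequence gives $\Ext^1_R(N,Y)=0$. Therefore $\Ext^1_R(N,W)=0$, and $\Ext^1_R(W,N)=0$ by Corollary~\ref{symmetry}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
If $M$ is relatively projective or relatively injective, then one of the sequences in Lemma~\ref{sequences} splits, and so $M\in\PP$. Together with Lemma~\ref{projinj}, this shows that both classes equal $\PP$. By Lemma~\ref{sequences}, $\SCM(R)$ is then Frobenius. The stable category of any Frobenius category is triangulated \cite[I.2.6]{Hap}, so (1) holds. Finally \eqref{W} lists the indecomposable objects of $\PP$, which gives (2).
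\end{proof}

\begin{remark}
The two extensions at the end of the proof of Lemma~\ref{sequences} split, and $C^{\dagger\dagger}\sim C^\dagger$. So the proof also computes the shift on objects: $M[-1]\cong C^\dagger\cong M[1]$ in $\sSCM(R)$. The stronger fact that $[2]$ is the identity functor is obtained in \cite{IKWY} by way of singularity categories.
\end{remark}

\begin{example}
Let $R=k[[x,y]]^{\frac15(1,2)}$, and let $S_t$ be the module of power series of weight $t$ modulo $5$. The minimal resolution has one $(-3)$-curve, with module $S_2=\omega$, and one $(-2)$-curve, with module $S_1$. For $M=S_1$, the Koszul complex of $x,y^3$ gives \eqref{start} in the form
\[
0\to S_1\to S_2^2\to S_3\to0 .
\]
The module $S_3$ is generated by $x^3,xy,y^4$ and has syzygy $S_3\oplus S_4$. Thus $S_3^\dagger=S_2\oplus S_1$, and $S_3$ is not special by Proposition~\ref{dagger}(3). One reversal produces the sequence of special modules
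\[
0\to S_2\oplus S_1\to R\oplus S_2^2\to S_1\to0,
\]
whose middle term is relatively projective.
\end{example}

Iyama and Wemyss also show that the module of a $(-2)$-curve has a non-split self-extension \cite[4.7]{IW2}. Theorem~\ref{main} did not require this, but it too can be proved without the reconstruction algebra.

\begin{prop}
We have $\Ext^1_R(M_i,M_i)\neq0$ if and only if $E_i^2=-2$.
\end{prop}
\begin{proof}
If $E_i^2\neq-2$ then the group vanishes by Theorem~\ref{main}. Conversely, suppose that it vanishes, and put $\FF:=\MM_i\otimes\MM_i$. By Corollary~\ref{symmetry} the composite of the natural maps
\[
M_i\otimes_RM_i\to H^0(\FF)\to(M_i^*\otimes_RM_i^*)^*
\]
is surjective. The second map is injective, since it is generically an isomorphism and $H^0(\FF)$ is torsion-free. Hence it is bijective, and $H^0(\FF)$ is CM. As $\FF$ is a globally generated vector bundle, it equals $\pi^*H^0(\FF)/\mathrm{torsion}$. So $\FF$ is full, and $H^1(\FF^\vee\otimes\omega_{\X})=0$ by Theorem~\ref{esnault}.

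The restriction of $\MM_i$ to $E_i\cong\mathbb{P}^1$ is globally generated of degree one, so it has $\OO_{E_i}(1)$ as a summand. By \eqref{adjunction}, $\FF^\vee\otimes\omega_{\X}$ therefore surjects onto $\OO_{E_i}(-E_i^2-4)$. Right exactness of $H^1$ gives $H^1(\OO_{E_i}(-E_i^2-4))=0$, which forces $E_i^2\leq-3$.
\end{proof}

\end{document}
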